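\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\title[Proper DG-categories are Reflexive among Dualisable Categories]{Proper DG-categories are Reflexive\\ among Dualisable Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hmo}{Hmo}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Nuc}{Nuc}
\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\indlim}{\mathop{\text{``colim''}}}
\newcommand{\Cat}{\operatorname{Cat}^{\mathrm{dual}}_k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
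\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dperf}{\mathcal{D}^{\mathrm{perf}}}
\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}}
\newcommand{\hDfd}{\widehat{\mathcal{D}}_{\mathrm{fd}}}
\newcommand{\hY}{\widehat{Y}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\begin{abstract}
We prove that the derived category of any proper DG-algebra is a reflexive object in the closed symmetric monoidal category of dualisable categories. The same holds for every proper $\omega_1$-compact dualisable category over a Noetherian ring or over the sphere spectrum. The compact objects of the dual are the cohomologically finite modules, and the dual has the same Hochschild cohomology, autoequivalences and semiorthogonal decompositions as the original category. We also compute the dual of the category of nuclear modules on an affine formal scheme, and show that the dual of a proper DG-algebra detects strong generation.
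\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a proper scheme over a field $k$, the perfect complexes and the bounded complexes of coherent sheaves are dual: each is the category of functors from the other to $\Dperf(k)$. For a DG-category $\A$ the role of coherent sheaves is played by the category $\Dfd(\A)$ of cohomologically finite modules. Kuznetsov and Shinder \cite{KS22} call $\A$ reflexive when $\A\to\Dfd\Dfd(\A)$ is a Morita equivalence. Goodbody \cite[Theorem 1.3]{Goo24} identified these DG-categories with the reflexive objects of the Morita homotopy category $\Hmo$, whose dualisable objects are the smooth and proper DG-categories. The basic question of the subject is how much duality survives when smoothness is dropped and only properness is kept.

The known reflexivity theorems for proper DG-categories all use additional structure. They cover proper schemes and algebraic spaces \cite{BZNP17,KS22}, connective DG-algebras \cite{KS22}, and coconnective DG-algebras with semisimple $H^0$ and graded gentle algebras \cite{BGO25}. The criterion in \cite{Goo24b}, which rests on Neeman's representability theorems, needs approximability and a strong generation hypothesis. General proper DG-algebras can behave much worse than these examples; see \cite{Efi20,HSW26}.

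In this paper we show that properness is enough once the dual is formed in a larger monoidal category. Taking derived categories embeds small DG-categories, up to Morita equivalence, fully faithfully into the category $\Cat$ of dualisable categories and strongly continuous functors \cite{Efi24,KNP24,Ram24}. This category is closed symmetric monoidal, so each object $\cC$ has a dual $\cC^\ast$. The dual of the derived category of right $\A$-modules is a category $\hDfd(\A)$ whose compact objects are exactly $\Dfd(\A)$ (Example \ref{dgex}). In general it is not compactly generated.

\begin{theorem}[Theorem \ref{main}]\label{intromain}
Let $k$ be a commutative Noetherian ring or the sphere spectrum. Every proper $\omega_1$-compact dualisable category $\cC$ over $k$ is a reflexive object of $\Cat$, that is,
\[
\eval_{\cC}\colon\cC\xrightarrow{\sim}\cC^{\ast\ast}.
\]
In particular, if $\A$ is any proper DG-algebra, or any proper DG-category with countably many objects, then $\hDfd(\A)^\ast\simeq\D(\A^{op})$.
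\end{theorem}

Smoothness asks for the diagonal bimodule to be compact. The hypothesis here only asks for it to be $\omega_1$-compact, which is automatic for a proper DG-algebra. This hypothesis cannot be omitted (Example \ref{uncountable}). Properness is also necessary in a large class of examples: over a field, a DG-algebra with bounded cohomology of countable dimension has a reflexive derived category if and only if it is proper (Proposition \ref{converse}).

Theorem \ref{intromain} does not assert that proper DG-categories are reflexive in $\Hmo$. That property becomes an extension problem for functors from $\Dfd(\A)$ to $\hDfd(\A)$ (Corollary \ref{ks}). However, the consequences of reflexivity found in \cite[Section 3]{KS22} and \cite[Theorems 1.1 and 1.2]{Goo24} now have counterparts with no hypothesis on a proper DG-algebra.

\begin{theorem}[Theorem \ref{invariants}]
On proper DG-categories with countably many objects, up to Morita equivalence, the functor $\A\mapsto\hDfd(\A)$ is fully faithful. It preserves Hochschild cohomology, derived Picard groups and semiorthogonal decompositions.
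\end{theorem}

Duals of proper categories also arise in continuous $K$-theory. Efimov \cite{Efi25} defines the category $\Nuc(R^\wedge_I)$ of nuclear modules, a variant of a category of Clausen and Scholze, as the $R$-linear dual of the derived category of $I$-torsion modules. Theorem \ref{intromain} shows that this construction can be reversed (Corollary \ref{nuc}).

Finally, the part of $\hDfd(\A)$ which is not compactly generated measures the failure of regularity.

\begin{theorem}[Theorem \ref{regular}]
For a proper DG-algebra $A$ over a field, the following are equivalent: $\Dperf(A)$ has a strong generator; $\hDfd(A)\to\D(A)$ is an equivalence; $\hDfd(A)$ is compactly generated.
\end{theorem}

The model for the proof of Theorem \ref{intromain} is Specker's theorem \cite{Spe50} that every homomorphism $\prod_{\mathbb N}\mathbb Z\to\mathbb Z$ is continuous. For a module $M$ over a proper DG-algebra, let $\delta_m$ be the map from $M$ to the cone of the $m$-th stage of its bar resolution. We need a functional on the dual to kill $\delta_m$ for some $m$ which does not depend on $M$. Otherwise there is a bad module for every $m$. The direct sum of these modules is not cohomologically finite, so $\Dfd(\A)$ does not see it. The direct sum of the maps $\delta_m$ does give a compact morphism of $\hDfd(\A)$, and this produces a contradiction.

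The closest earlier result in $\Cat$ is Efimov's theorem that proper $\omega_1$-compact categories are internally projective \cite{Efi25}. It has the same hypotheses on $\cC$ as Theorem \ref{intromain}, but we do not use it. In the abelian setting, Brandenburg, Chirvasitu and Johnson-Freyd \cite{BCJ15} proved that comodules over a coalgebra of countable dimension form a reflexive cocomplete linear category.

In Section \ref{prelims}, we state the facts about dualisable categories that we need. In Section \ref{dualsec}, we describe the dual and construct its compact morphisms. Theorem \ref{intromain} is proved in Section \ref{mainsec}. Section \ref{appsec} contains the applications, and Section \ref{algsec} treats DG-algebras over a field.

\section{Preliminaries}\label{prelims}

We use the language of stable $\infty$-categories. Throughout, $k$ is a commutative ring spectrum, for example a field, and $\D(k)$ is its category of modules. We write $\DD=\Hom_k(-,k)$.

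\begin{ass}\label{base}
Either $\pi_0k$ is Noetherian and each $\pi_nk$ is finitely generated over it, or each $\pi_nk$ is countable.
\end{ass}

This holds for commutative Noetherian rings and for the sphere spectrum. It implies that for perfect $k$-modules $L,L'$, the $\pi_0k$-module $\pi_0\Hom(L,L')$ is Noetherian or countable.

\subsection{Dualisable Categories}

Presentable categories are stable and $k$-linear, and their tensor products are taken over $\D(k)$. We write $\Hom(x,y)\in\D(k)$ for the mapping module. A functor is continuous if it is $k$-linear and preserves colimits, and strongly continuous if its right adjoint also preserves colimits. In that case the adjunction is automatically $k$-linear. These functors form categories $\Fun^{LL}(\cC,\E)\subseteq\Fun^L(\cC,\E)$, and the inclusion is full.

A presentable category $\cC$ is dualisable if it is dualisable with respect to continuous functors. Equivalently, $\colim\colon\Ind(\cC)\to\cC$ has a left adjoint $\hY$. This is fully faithful, takes values in $\Ind(\cC^{\omega_1})$, and has a natural map to the Yoneda embedding $Y$. Compactly generated categories are dualisable. We put $\cC^\vee=\Fun^L(\cC,\D(k))$ and write $\langle M,x\rangle=M(x)$ for the pairing $\cC^\vee\otimes\cC\to\D(k)$. It identifies $\cC$ with $\cC^{\vee\vee}$.

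A morphism $x\to y$ of $\cC$ is compact if its composite with any map from $y$ to a filtered colimit factors through a term of that colimit. Equivalently, it lifts to a map $Yx\to\hY y$. In a compactly generated category this means that it factors through a compact object.

\begin{defn}
A chain is a diagram $x_\bullet$ indexed by a closed interval of $\Q$ of positive length, by default $[0,1]\cap\Q$. Its transition maps are the maps $x_r\to x_s$ for $r<s$, and its total map is the one between the endpoints. A chain is compact if all its transition maps are compact.
\end{defn}

The following standard facts can be found in \cite[Part 1]{Efi24} and \cite[Chapter 2]{KNP24}. See \cite{Ram24} and \cite{Efi25} for the $k$-linear versions.

\begin{prop}\label{facts}
Let $\cC$ and $\E$ be dualisable.
\begin{enumerate}
\item\label{ideal} The compact morphisms of $\cC$ are those killed by the exact functor $\cone(\hY\to Y)$. An object is zero if every compact morphism into it is zero.
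\item\label{omega} $\cC$ is $\omega_1$-compactly generated. An object is $\omega_1$-compact if and only if it is the colimit of a sequence $x_0\to x_1\to\cdots$ of compact morphisms, and then its image under $\hY$ is $\indlim x_n$.
\item\label{chains} Every compact morphism is the total map of a compact chain. Every $\omega_1$-compact object is $\colim_{r<1}x_r$ for a compact chain of $\omega_1$-compact objects.
\item\label{strong} A continuous functor $\cC\to\E$ is strongly continuous if and only if it preserves compact morphisms. It suffices to check this on a set of sequences of compact morphisms whose colimits generate $\cC$.
\item\label{sub} Let $\N\subseteq\cC$ be a localising subcategory generated by the colimits of a set of sequences in $\N$ whose maps are compact in $\cC$. Then $\N$ is dualisable and the inclusion is strongly continuous.
\item\label{tensor} If $f$ and $g$ are compact morphisms of $\E$ and $\cC$, then $f\boxtimes g$ is compact in $\E\otimes\cC$.
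\item\label{adj} Let $\kappa$ be an uncountable regular cardinal. Composition with $\colim$ identifies $\Fun^{LL}(\E,\Ind(\cC^\kappa))$ with the full subcategory of $\Fun^L(\E,\cC)$ of functors preserving $\kappa$-compact objects. The inverse is $F\mapsto\Ind(F)\hY$.
\end{enumerate}
\end{prop}

\begin{remark}\label{twostep}
We will use two consequences repeatedly.
\begin{enumerate}
\item Suppose that two composable maps of exact triangles are both compact on the first two terms. Then their composite is compact on the third term. This follows from Proposition \ref{facts}(\ref{ideal}) and the same statement for zero maps.
\item If $x\to y_0$ is compact and $y_0\to y_1\to\cdots$ has colimit zero, then $x\to y_n$ is zero for some $n$. Indeed, $y_0=\colim_n\fib(y_0\to y_n)$.
\end{enumerate}
\end{remark}

\subsection{The Category $\Cat$}

Dualisable categories and strongly continuous functors form a closed symmetric monoidal category $\Cat$ with unit $\D(k)$; see \cite{Ram24,Efi25}. Let $\cC^\ast$ be the internal hom from $\cC$ to $\D(k)$. It comes with a continuous functor
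\[
U\colon\cC^\ast\to\cC^\vee
\]
such that $\langle U-,-\rangle\colon\cC^\ast\otimes\cC\to\D(k)$ is strongly continuous and induces equivalences
\begin{equation}\label{univ}
\Fun^{LL}(\E,\cC^\ast)\simeq\Fun^{LL}(\E\otimes\cC,\D(k))
\end{equation}
for all dualisable $\E$. The same pairing defines $\eval_\cC\colon\cC\to\cC^{\ast\ast}$.

\begin{defn}
A dualisable category $\cC$ is reflexive if $\eval_\cC$ is an equivalence. It is proper if $\langle-,-\rangle\colon\cC^\vee\otimes\cC\to\D(k)$ is strongly continuous. It is $\omega_1$-compact if the identity functor is an $\omega_1$-compact object of $\Fun^L(\cC,\cC)\simeq\cC\otimes\cC^\vee$.
\end{defn}

Each of the last two conditions holds for $\cC$ if and only if it holds for $\cC^\vee$.

\begin{ex}\label{dgex}
Let $\A$ be a small DG-category and $\D(\A)$ its derived category of left modules. Take $\cC=\D(\A^{op})$, so that $\cC^\vee=\D(\A)$ and the pairing is the tensor product over $\A$. We define
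\[
\hDfd(\A)\coloneqq\D(\A^{op})^\ast.
\]
Taking $\E=\D(k)$ in (\ref{univ}) shows that $U$ identifies the compact objects of $\hDfd(\A)$ with the category $\Dfd(\A)$ of modules with values in $\Dperf(k)$.

The category $\cC$ is proper exactly when all $\A(a,b)$ are perfect, that is, when $\A$ is proper. If in addition $\A$ has countably many objects, the bar resolution writes the diagonal bimodule as a countable colimit of perfect bimodules. So $\cC$ is then $\omega_1$-compact.
\end{ex}

\section{The Dual via Tame Morphisms}\label{dualsec}

In this section $\cC$ is a proper dualisable category.

\begin{defn}
A morphism $\varphi$ of $\cC^\vee$ is weakly compact if $\langle\varphi,g\rangle$ is compact in $\D(k)$ for every compact morphism $g$ of $\cC$. A chain is weakly compact if all its transition maps are. A morphism is tame if it is the total map of a weakly compact chain. Exchanging $\cC$ and $\cC^\vee$ gives the same notions in $\cC$.
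\end{defn}

Every transition map of a weakly compact chain is tame. By properness and Proposition \ref{facts}(\ref{chains}) and (\ref{tensor}), compact morphisms are tame.

The description of $\cC^\ast$ by rational chains used below is part of the general theory \cite{Efi25,KNP24,Ram24}. We give the argument in order to extract the properties we need.

\begin{prop}\label{model}
The functor $U$ has a fully faithful left adjoint $i$ and a fully faithful right adjoint $\rho$. Moreover:
\begin{enumerate}
\item $U$ sends compact morphisms to tame morphisms.
\item $\rho$ sends tame morphisms to compact morphisms.
\item Every compact morphism $X\to X'$ of $\cC^\ast$ factors through the unit $X\to\rho UX$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\langle U-,-\rangle$ is strongly continuous, $U$ sends compact chains to weakly compact chains. This gives (1).

Let $\kappa$ be any uncountable regular cardinal such that $U$ preserves $\kappa$-compact objects; all sufficiently large regular cardinals have this property. For a weakly compact chain $M_\bullet$ in $(\cC^\vee)^\kappa$ and $0<s\leq1$, put
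\[
X_s=\indlim_{r<s}M_r\in\Ind((\cC^\vee)^\kappa).
\]
Let $j\colon\N\hookrightarrow\Ind((\cC^\vee)^\kappa)$ be the localising subcategory generated by all such objects. For $s<s'$ the map $X_s\to X_{s'}$ factors through the compact object $YM_s$, and $X_{s'}=\colim_{s<s'}X_s$. So $\N$ is dualisable and $j$ is strongly continuous, by Proposition \ref{facts}(\ref{sub}). The image of $X_s\to X_{s'}$ in $\cC^\vee$ factors through a transition map of $M_\bullet$. Hence the pairing $\N\otimes\cC\to\D(k)$ is strongly continuous, by Proposition \ref{facts}(\ref{strong}).

We claim that $\N$ has the universal property (\ref{univ}). The comparison functor is fully faithful by Proposition \ref{facts}(\ref{adj}). Suppose $F\colon\E\to\cC^\vee$ corresponds to a strongly continuous functor $\E\otimes\cC\to\D(k)$. Then $F$ is the composite of a strongly continuous functor with $U$. So it preserves $\kappa$-compact objects and sends compact chains to weakly compact chains. If $x=\colim_{r<1}x_r$ is as in Proposition \ref{facts}(\ref{chains}), then $\Ind(F)\hY x=\indlim_{r<1}Fx_r$ lies in $\N$. Therefore $\Ind(F)\hY$ takes values in $\N$, which proves the claim.

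We may thus identify $\cC^\ast$ with $\N$ and $U$ with $\colim\circ j$. By properness the previous paragraph applies to the identity of $\cC^\vee$. So $\hY$ takes values in $\N$, and this gives $i$. The right adjoint $\rho$ exists since $U$ is continuous, and it is fully faithful since $i$ is. On $\kappa$-compact objects it is $j^RY$, where $j^R$ is right adjoint to $j$.

Given a weakly compact chain $M_\bullet$, choose $\kappa$ so large that its terms are $\kappa$-compact. Then $\rho M_0\to\rho M_1$ factors through the compact morphism $X_{1/2}\to X_1$, which proves (2). A compact morphism $X\to X'$ factors through some $YM$ after applying $j$. So it factors through a map $X\to\rho M$, and hence through the unit. This proves (3).
\end{proof}

Let $\K=\Fun^L(\cC,\cC)$. An object $K\in\K$ acts on $x\in\cC$ and on $M\in\cC^\vee$, and $\langle MK,x\rangle=\langle M,Kx\rangle$.

\begin{lemma}\label{kernels}
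Let $K\to K'$ be a compact morphism of $\K$.
\begin{enumerate}
\item If $M\to M'$ is tame in $\cC^\vee$, then $MK\to M'K'$ is compact. If $x\to x'$ is tame in $\cC$, then $Kx\to K'x'$ is compact.
\item If $J\to J'$ is compact in $\K$, then so is $KJ\to K'J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $\cC^\ast\otimes\K\to\cC^\vee$ sending $X\boxtimes K$ to $(UX)K$ is the tensor product of $\langle U-,-\rangle$ with the identity of $\cC^\vee$. So it is strongly continuous. Apply it to the compact morphism $\rho M\boxtimes K\to\rho M'\boxtimes K'$ and use $U\rho\simeq1$. The second half of (1) follows by symmetry. For (2), composition $\K\otimes\K\to\K$ is the tensor product of $\langle-,-\rangle$ with identity functors, so it is strongly continuous.
\end{proof}

\subsection{Approximating the Diagonal}

From now until the end of Section \ref{mainsec}, $\cC$ is proper and $\omega_1$-compact. The next lemma provides a substitute for the truncated bar resolutions.

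\begin{lemma}\label{tower}
There is a diagram $(K_t)_{t\in\Q_{\geq0}}$ in $\K$ with compact transition maps, with $K_0=0$ and with colimit $1_\cC$, such that the functors $\Phi_t=\cone(K_t\to1_\cC)$ have the following property. For every compact morphism $x\to y$ of $\cC$, the map $\Phi_nx\to\Phi_{n+1}y$ is zero for all sufficiently large integers $n$.
\end{lemma}

\begin{proof}
Write $1_\cC$ as the colimit of a sequence $0=K_0\to K_1\to\cdots$ of compact morphisms. Then $\colim\Phi_n=0$. Since $\Phi_nK_n=\cone(K_nK_n\to K_n)$, Lemma \ref{kernels} and Remark \ref{twostep}(1) show that $\Phi_nK_n\to\Phi_{n+2}K_{n+2}$ is compact. So $\Phi_nK_n\to\Phi_{n+2}$ is compact, and by Remark \ref{twostep}(2) the map $\Phi_nK_n\to\Phi_{n'}$ is zero for some $n'>n$. After passing to a subsequence we may assume that $\Phi_nK_n\to\Phi_{n+1}$ is zero for all $n$. Now extend each $K_n\to K_{n+1}$ to a compact chain on $[n,n+1]$.

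A compact morphism $x\to y=\colim K_ny$ factors through $K_ny$ for all large $n$. For such $n$, the map $\Phi_nx\to\Phi_{n+1}y$ factors through the zero map $\Phi_nK_ny\to\Phi_{n+1}y$.
\end{proof}

We fix such a diagram and write $\delta_t\colon M\to M\Phi_t$ for the natural map. The next lemma is the source of the compact morphisms of $\cC^\ast$ which do not come from compact objects.

\begin{lemma}\label{sum}\leavevmode
\begin{enumerate}
\item Let $r\mapsto t(r)\in\Q_{\geq0}$ be strictly increasing. If $M_\bullet$ is a weakly compact chain in $\cC^\vee$, then so is $r\mapsto M_r\Phi_{t(r)}$. If $w_\bullet$ is a weakly compact chain in $\cC$, then so is $r\mapsto\Phi_{t(r)}w_r$.
\item Let $M^1_\bullet,M^2_\bullet,\dots$ be arbitrary weakly compact chains in $\cC^\vee$. Then the chain
\[
N_r=\bigoplus_{m\geq1}M^m_r\,\Phi_{rm},\qquad r\in[0,1]\cap\Q,
\]
is weakly compact.
\end{enumerate}
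\end{lemma}

\begin{proof}
(1) By Lemma \ref{kernels}, the chain $M_rK_{t(r)}$ is compact and hence weakly compact. Take $r<s$ and a compact morphism $x\to z$. Choose $r<r'<s$ and a factorisation $x\to y\to z$ into compact morphisms. Evaluate the triangles $M_qK_{t(q)}\to M_q\to M_q\Phi_{t(q)}$ for $q=r,r',s$ at $x,y,z$ respectively, and apply Remark \ref{twostep}(1) in $\D(k)$. The statement for $\cC$ is symmetric.

(2) Take $r<s$ and a compact morphism $x\to y$. The map $\langle N_r,x\rangle\to\langle N_s,y\rangle$ is the direct sum of the maps
\[
\langle M^m_r,\Phi_{rm}x\rangle\to\langle M^m_s,\Phi_{sm}y\rangle.
\]
Each is compact by (1). For $m$ large, the interval $[rm,sm]$ contains $[n,n+1]$ with $n=\lfloor sm\rfloor-1$, and this $n$ tends to infinity with $m$. So all but finitely many of the maps are zero by Lemma \ref{tower}. Their sum is therefore compact.
\end{proof}

\section{Proper Categories as Reflexive Objects}\label{mainsec}

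We must show that every strongly continuous functor $\E\otimes\cC^\ast\to\D(k)$ comes from a strongly continuous functor $\E\to\cC$. We first show that it comes from a continuous functor, and then that this functor preserves compact morphisms. Both steps rest on the following proposition.

\subsection{Automatic Continuity}

\begin{prop}\label{specker}
Let $\E$ be dualisable and let $Q\colon\E\times\cC^\vee\to\D(k)$ be a functor which is exact in each variable. Suppose that $Q(f,\varphi)$ is compact whenever $f$ is compact and $\varphi$ is tame. Then for every compact morphism $f$ of $\E$ there is an integer $m\geq1$ such that
\[
Q(f,\delta_m\circ\varphi)=0\quad\text{for all tame }\varphi.
\]
\end{prop}

Note that $Q$ is not assumed to preserve infinite direct sums.

\begin{proof}
Suppose the statement fails for $f\colon x\to x''$. Then for every $m\geq1$ there is a weakly compact chain $M^m_\bullet$ such that the induced map
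\[
\theta_m\colon Q(x,M^m_0)\to Q(x'',M^m_1\Phi_m)
\]
is non-zero. Let $N_\bullet$ be the chain of Lemma \ref{sum}(2), and factor $f$ into compact morphisms $x\to x'\to x''$. Since $N_0\to N_{1/2}$ and $N_{1/2}\to N_1$ are tame, the maps they induce factor as
\[
Q(x,N_0)\xrightarrow{a}L\xrightarrow{b}Q(x',N_{1/2})\xrightarrow{c}L'\xrightarrow{d}Q(x'',N_1)
\]
with $L$ and $L'$ perfect.

For a set $S$ of positive integers, let $e_S$ be the idempotent of $N_{1/2}$ which projects onto the summands indexed by $S$. Put
\[
h_S=c\circ Q(x',e_S)\circ b\in\pi_0\Hom(L,L').
\]
Let $\iota_m\colon M^m_0\to N_0$ and $p_m\colon N_1\to M^m_1\Phi_m$ be the inclusion and the projection. The formula
\[
\lambda_m(h)=Q(x'',p_m)\circ d\circ h\circ a\circ Q(x,\iota_m)
\]
defines a $\pi_0k$-linear map on $\pi_0\Hom(L,L')$. By functoriality of $Q$,
\[
\lambda_m(h_S)=\begin{cases}\theta_m&\text{if }m\in S,\\0&\text{if }m\notin S.\end{cases}
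\]
Since every $\theta_m$ is non-zero, the elements $h_S$ are pairwise distinct, and $h_{\{m\}}$ is never in the span of $h_{\{1\}},\dots,h_{\{m-1\}}$. So $\pi_0\Hom(L,L')$ is neither countable nor Noetherian. This contradicts Assumption \ref{base}.
\end{proof}

\begin{prop}\label{factors}
Let $P\colon\E\otimes\cC^\ast\to\D(k)$ be strongly continuous. Then the counit induces an equivalence $P(x\boxtimes iUX)\simeq P(x\boxtimes X)$ for all $x\in\E$ and $X\in\cC^\ast$.
\end{prop}

\begin{proof}
Both sides are continuous, so we may assume that $x$ and $X$ are $\omega_1$-compact. If $X=\colim X_n$ along compact morphisms, then $UX=\colim(UX_n)K_n$ along compact morphisms, by Proposition \ref{model}(1) and Lemma \ref{kernels}. So $UX$ is $\omega_1$-compact. As $i$ is strongly continuous, the cone of $iUX\to X$ is $\omega_1$-compact too, and it is killed by $U$. It is therefore enough to show that $P(x\boxtimes X)=0$ when $x$ and $X$ are $\omega_1$-compact and $UX=0$.

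Write $x=\colim x_n$ and $X=\colim X_n$ along compact morphisms, and put $M_n=UX_n$. The maps $M_n\to M_{n+1}$ are tame and $\colim M_n=0$. By Proposition \ref{model}(2), the functor
\[
Q(y,M)=P(y\boxtimes\rho M)
\]
satisfies the hypothesis of Proposition \ref{specker}. Fix $n$, and let $m$ be the integer which that proposition attaches to $f\colon x_n\to x_{n+1}$.

The map $M_{n+1}K_m\to M_{n+2}$ factors through $M_{n+1}K_m\to M_{n+2}K_{m+1}$, so it is compact by Lemma \ref{kernels}. By Remark \ref{twostep}(2), the map $M_{n+1}K_m\to M_l$ is zero for some $l\geq n+2$. Hence $M_n\to M_l$ factors as
\[
M_n\to M_{n+1}\xrightarrow{\delta_m}M_{n+1}\Phi_m\to M_l,
\]
and so $Q(f,M_n\to M_l)=0$. By Proposition \ref{model}(3) and naturality of the unit, $X_n\to X_{l+1}$ factors through $\rho M_n\to\rho M_l$. Thus $P(x_n\boxtimes X_n)\to P(x_{l+1}\boxtimes X_{l+1})$ is zero. Since $n$ was arbitrary, $P(x\boxtimes X)=0$.
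\end{proof}

\subsection{Detecting Compact Morphisms}

Next we need enough tame morphisms of $\cC^\vee$ to detect the vanishing of a map in $\cC$. We obtain them by linear duality. For $w,z\in\cC$ with $\hY z=\indlim z_\alpha$, put
\[
w^\dagger(z)=\colim_\alpha\DD\Hom(z_\alpha,w).
\]
This is the composite of $\hY$ with a continuous functor, so $w^\dagger\in\cC^\vee$. Let $w^{\dagger\dagger}\in\cC$ be the value at $k$ of the right adjoint of $w^\dagger$. Then
\begin{equation}\label{bidual}
\Hom(z,w^{\dagger\dagger})=\DD(w^\dagger(z))=\lim_\alpha\DD\DD\Hom(z_\alpha,w).
\end{equation}
Since $\Hom(z,w)=\lim_\alpha\Hom(z_\alpha,w)$, there is a natural map $w\to w^{\dagger\dagger}$. For modules over a proper DG-algebra, these are the usual $k$-linear dual and double dual.

If $g\colon y\to z$ is compact, then $\hY g$ factors as $\hY y\to Yy\to\hY z$. So $w^\dagger(g)$ factors as
\begin{equation}\label{through}
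w^\dagger(y)\to\DD\Hom(y,w)\to w^\dagger(z),
\end{equation}
naturally in $w$.

\begin{lemma}\label{dagger}
Let $\psi\colon w\to w'$ be a tame morphism of $\cC$.
\begin{enumerate}
\item For every compact $g\colon x\to z$, the map $\Hom(g,\psi)\colon\Hom(z,w)\to\Hom(x,w')$ is compact.
\item $\psi^\dagger$ is tame.
\item $\psi$ factors through $w\to w^{\dagger\dagger}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_\bullet$ be a weakly compact chain with total map $\psi$ and transition maps $\psi_{rs}$. Given a compact morphism $g\colon x\to z$, we factor it into compact morphisms $g'\colon x\to y$ and $g''\colon y\to z$.

(1) The functor $x^\flat=\Hom(Yx,\hY-)$ is continuous and maps to $\Hom(x,-)$. Lifts of $g''$ and $g'$ give natural transformations
\[
\Hom(z,-)\to y^\flat\to\Hom(y,-)\to x^\flat\to\Hom(x,-)
\]
whose composite is induced by $g$. By the Yoneda lemma, any map from $\Hom(y,-)$ to a filtered colimit of functors factors through one of its terms. So $y^\flat\to x^\flat$ is compact in $\cC^\vee$. Its pairing with $\psi$ is therefore compact, and $\Hom(g,\psi)$ factors through this pairing.

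(2) By (\ref{through}), the map $\langle\psi_{rs}^\dagger,g\rangle$ factors through $\DD\Hom(g',\psi_{rs})$. By (1), this factors through a perfect module. So the reversed chain $w_\bullet^\dagger$ is weakly compact.

(3) Put $v_r=\fib(w_r\to w_r^{\dagger\dagger})$, and put $\Theta(V)=\fib(V\to\DD\DD V)$ for $V\in\D(k)$. The functor $\Theta$ kills perfect modules, and hence compact morphisms. By (\ref{bidual}) we have $\Hom(z,v_r)=\lim_\alpha\Theta\Hom(z_\alpha,w_r)$. As in (\ref{through}), for $r<s$ the map induced by $g$ and $v_r\to v_s$ factors as
\[
\Hom(z,v_r)\to\Theta\Hom(y,w_r)\to\Theta\Hom(x,w_s)\to\Hom(x,v_s).
\]
The middle map is zero by (1).

Let $v=\colim_{r<1}v_r$. Any compact morphism into $v$ is a composite $x\to z\to v$ of two compact morphisms. The second factors through some $v_r$, so the composite is zero by the above. Hence $v=0$, by Proposition \ref{facts}(\ref{ideal}). It follows that $\psi$ factors as
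\[
w_0\to w_0^{\dagger\dagger}\to\colim_{r<1}w_r^{\dagger\dagger}\simeq\colim_{r<1}w_r\to w_1.\qedhere
\]
\end{proof}

\begin{prop}\label{detect}
Let $\E$ be dualisable and let $F\colon\E\to\cC$ be continuous. Suppose that $\langle\varphi,Ff\rangle$ is compact for all compact $f$ in $\E$ and all tame $\varphi$ in $\cC^\vee$. Then $F$ is strongly continuous.
\end{prop}

\begin{proof}
Let $x_\bullet$ be a compact chain in $\E$ indexed by $[0,4]\cap\Q$, and put $w_r=Fx_r$. By Proposition \ref{facts}(\ref{chains}) and (\ref{strong}), it is enough to show that $w_0\to w_4$ is compact. The chain $w_\bullet$ is weakly compact, because compact morphisms of $\cC^\vee$ are tame.

Apply Proposition \ref{specker} to $Q(x,M)=\langle M,Fx\rangle$ and the morphism $x_0\to x_1$. We obtain an integer $m$ such that the map $h\colon w_0\to\Phi_mw_1$ satisfies
\begin{equation}\label{vanish}
\langle\varphi,h\rangle=0\quad\text{for all tame }\varphi.
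\end{equation}
For $1\leq r\leq3$ put $u_r=\Phi_{m+r-1}w_r$. This is a weakly compact chain by Lemma \ref{sum}(1). Let $\psi\colon u_1\to u_2$ be its transition map. Under (\ref{bidual}), the composite
\[
w_0\xrightarrow{h}u_1\xrightarrow{\psi}u_2\to u_2^{\dagger\dagger}
\]
corresponds to
\[
u_2^\dagger(w_0)\xrightarrow{\langle\psi^\dagger,h\rangle}u_1^\dagger(u_1)\to k.
\]
It is zero by (\ref{vanish}) and Lemma \ref{dagger}(2). By Lemma \ref{dagger}(3), the map $u_2\to u_3$ factors through $u_2\to u_2^{\dagger\dagger}$. So $w_0\to u_3=\Phi_{m+2}w_3$ is zero, and $w_0\to w_3$ lifts to $K_{m+2}w_3$. Therefore $w_0\to w_4$ factors through $K_{m+2}w_3\to K_{m+3}w_4$, which is compact by Lemma \ref{kernels}.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Suppose $k$ satisfies Assumption \ref{base}. Then every proper $\omega_1$-compact dualisable category $\cC$ over $k$ is reflexive.
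\end{theorem}

\begin{proof}
Let $\E$ be dualisable, and consider the functor
\begin{equation}\label{compare}
\Fun^L(\E,\cC)\simeq\Fun^L(\E\otimes\cC^\vee,\D(k))\to\Fun^L(\E\otimes\cC^\ast,\D(k))
\end{equation}
given by precomposition with $1\otimes U$. It sends $F$ to the functor $x\boxtimes X\mapsto\langle UX,Fx\rangle$. It is fully faithful because $1\otimes U$ has the fully faithful left adjoint $1\otimes i$. It sends strongly continuous functors to strongly continuous functors, and under (\ref{univ}) it then becomes
\[
\eval_\cC\circ-\colon\Fun^{LL}(\E,\cC)\to\Fun^{LL}(\E,\cC^{\ast\ast}).
\]
By the Yoneda lemma, it remains to show that this is essentially surjective.

Let $P\colon\E\otimes\cC^\ast\to\D(k)$ be strongly continuous. Define a continuous functor $F\colon\E\to\cC$ by $\langle M,Fx\rangle=P(x\boxtimes iM)$. By Proposition \ref{factors}, the functor (\ref{compare}) sends $F$ to $P$. If $f$ is compact and $\varphi$ is tame, then
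\[
\langle\varphi,Ff\rangle=\langle U\rho\varphi,Ff\rangle=P(f\boxtimes\rho\varphi)
\]
is compact by Proposition \ref{model}(2). So $F$ is strongly continuous by Proposition \ref{detect}.
\end{proof}

\begin{ex}\label{uncountable}
Properness without a countability condition is not enough. Let $k$ be a field and let $\A$ be the linearisation of the ordered set $\omega_1$. Then $\cC=\D(\A^{op})$ is proper, and $\cC^\vee$ consists of diagrams $M\colon\omega_1\to\D(k)$. The constant right module $c\in\cC$ with value $k$ satisfies $\langle M,c\rangle=\colim M$. It is not compact, since compact right modules vanish on all sufficiently large ordinals.

If $\varphi$ is weakly compact, then the image of $H^\ast(\varphi_\alpha)$ is finite-dimensional for each $\alpha<\omega_1$. The colimit of these images is finite-dimensional, because any countable subset of it comes from a single $\alpha$. So $\langle\varphi,c\rangle$ is compact, and $\langle U-,c\rangle$ is strongly continuous. The proof that (\ref{compare}) is fully faithful only used properness. Hence this functor does not come from a compact object of $\cC$, and $\cC$ is not reflexive.
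\end{ex}

\section{Applications}\label{appsec}

\subsection{Hochschild Cohomology and Derived Picard Groups}

For a dualisable category $\cC$, let $HH(\cC)$ be the endomorphism algebra of the identity in $\Fun^L(\cC,\cC)$. Let $\DPic(\cC)$ be the group of $k$-linear autoequivalences up to isomorphism. By a semiorthogonal decomposition of $\cC$ we mean a two-term decomposition whose projections are strongly continuous endofunctors. For $\cC=\D(\A^{op})$ these are the Hochschild cohomology and derived Picard group of $\A$, and the semiorthogonal decompositions of its perfect derived category.

The argument below follows \cite[Sections 4 and 5]{Goo24}.

\begin{theorem}\label{invariants}
Let $\cC$ be proper and $\omega_1$-compact. Then $\cC^\ast$ is reflexive, and for every dualisable $\E$, duality is an equivalence
\[
\Fun^{LL}(\E,\cC)\xrightarrow{\sim}\Fun^{LL}(\cC^\ast,\E^\ast).
\]
Moreover $HH(\cC)\simeq HH(\cC^\ast)$ and $\DPic(\cC)\simeq\DPic(\cC^\ast)^{op}$, and there is a bijection between the semiorthogonal decompositions of $\cC$ and those of $\cC^\ast$.
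\end{theorem}

\begin{proof}
The triangle identity $(\eval_\cC)^\ast\circ\eval_{\cC^\ast}\simeq1$ and Theorem \ref{main} show that $\cC^\ast$ is reflexive. By (\ref{univ}), the target of the displayed functor is $\Fun^{LL}(\E,\cC^{\ast\ast})$, and the functor is composition with the equivalence $\eval_\cC$.

For $\E=\cC$ the equivalence preserves the identity functor and reverses composition. Taking endomorphisms of the identity gives the statement on Hochschild cohomology, and taking invertible objects gives the one on derived Picard groups. A semiorthogonal decomposition is the same as a strongly continuous endofunctor $\Gamma$ with a map $\varepsilon\colon\Gamma\to1$ such that $\Gamma\varepsilon$ and $\varepsilon\Gamma$ are invertible. Such pairs are also matched by the equivalence.
\end{proof}

\subsection{Comparison with Reflexivity in $\Hmo$}

\begin{cor}\label{ks}
Let $\A$ be a proper DG-category over a field with countably many objects. A DG-functor $\Dfd(\A)\to\Dperf(k)$ is given by tensoring with a perfect right $\A$-module if and only if it extends to a strongly continuous functor $\hDfd(\A)\to\D(k)$. So $\A$ is reflexive in the sense of \cite{KS22} if and only if every such DG-functor extends.
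\end{cor}

\begin{proof}
Theorem \ref{main} identifies $\Dperf(\A^{op})$ with $\Fun^{LL}(\hDfd(\A),\D(k))$. Following this by restriction to compact objects gives the evaluation functor $\Dperf(\A^{op})\to\Dfd\Dfd(\A)$. The latter is fully faithful by \cite[Lemma 3.14]{KS22}.
\end{proof}

\subsection{Nuclear Modules}

Let $R$ be a commutative Noetherian ring and $I$ an ideal. We work over $k=R$. Let $\D_{I\text{-tors}}(R)$ be the category of complexes with $I$-power torsion cohomology. Efimov's category of nuclear modules is $\Nuc(R^\wedge_I)=\D_{I\text{-tors}}(R)^\ast$. He shows that it is also the limit of the categories $\D(R/I^n)$ among dualisable categories \cite{Efi25}.

\begin{cor}\label{nuc}
The category $\Nuc(R^\wedge_I)$ is reflexive over $R$, and
\[
\Nuc(R^\wedge_I)^\ast\simeq\D_{I\text{-}\mathrm{tors}}(R).
\]
In particular, the strongly continuous $R$-linear functors $\Nuc(R^\wedge_I)\to\D(R)$ are classified by the perfect complexes supported on $V(I)$.
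\end{cor}

\begin{proof}
The Koszul complex on a finite generating set of $I$ is a compact generator of $\D_{I\text{-tors}}(R)$, and its endomorphism DG-algebra is perfect over $R$. So Example \ref{dgex} and Theorems \ref{main} and \ref{invariants} apply.
\end{proof}

\section{DG-algebras over a Field}\label{algsec}

In this section $k$ is a field, $A$ is a DG-algebra and $\cC=\D(A^{op})$. We begin with a converse to Theorem \ref{main}.

\begin{prop}\label{converse}
Suppose $H^\ast(A)$ is bounded and of at most countable dimension. Then $\D(A^{op})$ is reflexive if and only if $A$ is proper.
\end{prop}

\begin{proof}
One direction is Theorem \ref{main}. Suppose $\cC$ is reflexive. The free module corresponds to a strongly continuous functor $G\colon\cC^\ast\to\D(k)$ with endomorphism complex $A$. If $G^R$ is its right adjoint, then
\[
A\simeq\Hom(G,G)\simeq\Hom(GG^R,1_{\D(k)})\simeq\DD(GG^Rk).
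\]
So each $H^n(A)$ is the dual of a vector space. A dual space of at most countable dimension is finite-dimensional.
\end{proof}

\begin{ex}
Let $X$ be a separated scheme of finite type over $k$. The endomorphism DG-algebra of a compact generator of $\D_{\mathrm{qc}}(X)$ satisfies the hypothesis of Proposition \ref{converse}, and it is proper exactly when $X$ is \cite[Section 5]{LS16}. So $\D_{\mathrm{qc}}(X)$ is reflexive if and only if $X$ is proper.
\end{ex}

Recall that $\langle A\rangle_d$ consists of the summands of $d$-step extensions of finite sums of shifts of $A$. The category $\Dperf(A)$ has a strong generator if and only if it equals $\langle A\rangle_d$ for some $d$. A ghost is a map which is zero on cohomology. The ghost lemma says that a composite of $d$ ghosts kills every map from an object of $\langle A\rangle_d$; see \cite{Rou08}.

\begin{theorem}\label{regular}
Let $A$ be a proper DG-algebra. The following are equivalent.
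\begin{enumerate}
\item $\Dperf(A)$ has a strong generator.
\item $U\colon\hDfd(A)\to\D(A)$ is an equivalence.
\item $\hDfd(A)$ is compactly generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\Dperf(A)=\langle A\rangle_d$. As in the proof of Proposition \ref{factors}, to prove (2) it is enough to show that an $\omega_1$-compact object $X$ with $UX=0$ is zero. Write $X=\colim X_n$ along compact morphisms and put $M_n=UX_n$. The maps $M_n\to M_{n+1}$ are tame, so they have finite rank on cohomology. Since $\colim M_n=0$, after passing to a subsequence they are ghosts. Then $M_n\to M_{n+d}$ kills every map from a perfect module.

We use the constructions of Lemma \ref{dagger} with $\cC$ and $\cC^\vee$ exchanged. By (\ref{bidual}), a map $M_n\to M_{n+d}^{\dagger\dagger}$ is a linear functional on $H^0(M_{n+d}^\dagger(M_n))$. Since $M_{n+d}^\dagger$ is continuous and $M_n$ is a filtered colimit of perfect modules, such a map is zero if it kills every map from a perfect module. So $M_n\to M_{n+d}\to M_{n+d}^{\dagger\dagger}$ is zero. By Lemma \ref{dagger}(3), $M_n\to M_{n+d+1}$ is zero, and by Proposition \ref{model}(3), so is $X_n\to X_{n+d+2}$. Hence $X=0$.

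Clearly (2) implies (3). Now suppose that (3) holds and (1) fails. For each $m\geq1$ the compact morphism $K_m\to1_\cC$ factors through a perfect bimodule $K'$. As $A$ is proper, there is a $d$ such that $MK'\in\langle A\rangle_d$ for all perfect $M$. If $\delta_m\colon M\to M\Phi_m$ is zero, then $M$ is a summand of $MK'$. Since (1) fails, there is a perfect module $P_m$ on which $\delta_m$ is non-zero. As $P_m$ is perfect, there is an integer $s_m$ such that
\[
\dim H^0\Hom(P_m,L)\leq s_m\dim H^\ast(L)\quad\text{for all }L\in\Dfd(A).
\]

Apply Lemma \ref{sum}(2) to the constant chains $M^m_\bullet=P_m^{\oplus(ms_m+1)}$. The resulting map $\rho N_0\to\rho N_1$ is compact, so by (3) it factors through a compact object. Applying $U$, we see that $N_0\to N_1$ factors through some $L\in\Dfd(A)$. Take $m\geq\max(1,\dim H^\ast(L))$. The $ms_m+1$ inclusions $P_m\to N_0$ become linearly dependent as maps to $L$. As maps to $N_1$ they are copies of $\delta_m\neq0$ landing in distinct summands, so they are linearly independent. This is a contradiction.
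\end{proof}

\begin{ex}
Let $A=k[x]/x^2$ with $\lvert x\rvert=1$. By \cite[Section 6]{Goo24}, $\Dfd(A)$ is the perfect derived category of $k[[t]]$. Under this equivalence $\Dperf(A)$ is the thick subcategory generated by the residue field. It has no strong generator, since $t^d$ annihilates the cohomology of every object built from the residue field in $d$ steps. So $\hDfd(A)$ is a reflexive dualisable category which is not compactly generated and whose compact objects are $\Dperf(k[[t]])$.
\end{ex}

\end{document}
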